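\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dB}{d_{\mathcal B}}
\DeclareMathOperator{\Lim}{Lim}

\title{Flat-rank is at most the dimension\\ of a CAT(0) asymptotic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a totally disconnected, locally compact group act on a metric space with at most exponential growth. We show that its flat-rank is at most the dimension of any CAT(0) asymptotic cone of the space. The case of dimension~$1$ contains the theorem of Baumgartner, M\"oller and Willis on hyperbolic groups. For a proper, cocompact action on a CAT(0) space, the flat-rank is at most the maximal dimension of a flat. For unimodular groups a Lipschitz bicombing can replace the curvature hypothesis, and examples show that neither unimodularity nor the bicombing can then be omitted.
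\end{abstract}

\section{Introduction}

The flat-rank of a totally disconnected, locally compact group is defined by the action of the group on its compact open subgroups. For a semisimple group over a local field it equals the dimension of the apartments in the building~\cite{BRW}. One therefore expects the geometry of a space on which a group acts to limit its flat-rank. Baumgartner, M\"oller and Willis~\cite{BMW} confirmed this for hyperbolic groups, which have flat-rank at most~$1$. Bywaters~\cite{Byw} later proved their conjecture that such groups have a discrete space of directions.

The known bounds in higher rank need strong hypotheses on the group. Baumgartner, R\'emy and Willis~\cite{BRW} bounded the flat-rank of a Weyl-transitive group of automorphisms of a building by the maximal dimension of a flat. Their argument requires the map from points to stabilizers to be a quasi-isometric embedding. Castellano and Weigel~\cite{CW} bounded the flat-rank by the rational cohomological dimension when all compact open subgroups have compact normalizers; see also~\cite{CMW}. For general actions on CAT(0) spaces, Reid~\cite{Reid} described the scale of a single hyperbolic element and left flat subgroups for later work.

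Our main result extends the theorem of~\cite{BMW} to all ranks, with no hypothesis on transitivity or on normalizers. We call an action \textbf{tame} if, roughly, it is proper and its orbits grow at most exponentially (Definition~\ref{def:tame}). Proper, cocompact actions on proper geodesic spaces are tame, and so are their restrictions to closed subgroups. For a metric space $Z$, we write $\dim Z$ for the supremum of the covering dimensions of its compact subsets.

\begin{theorem}\label{thm:main}
Let a totally disconnected, locally compact group $G$ act tamely on a metric space~$X$, and let $Z$ be an asymptotic cone of $X$ that is $\mathrm{CAT}(0)$. If $G$ has a flat subgroup of finite rank~$r$, then $[0,\infty)^r$ admits a bi-Lipschitz embedding into~$Z$. In particular, the flat-rank of $G$ is at most $\dim Z$.
\end{theorem}

Only one cone needs to be CAT(0); spaces all of whose cones are CAT(0) were studied by Kar~\cite{Kar}. If $X$ is itself CAT(0), the orthant can be found in~$X$, and the flat subgroup moves it by bounded amounts.

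\begin{theorem}\label{thm:cat0}
Let a totally disconnected, locally compact group $G$ act tamely on a complete $\mathrm{CAT}(0)$ space~$X$. Let $o\in X$ and let $H\leqslant G$ be flat of finite rank~$r$. Then there is a Lipschitz, quasi-isometric embedding $p\colon[0,\infty)^r\to X$ with
\[
d(hp(t),p(t))\le d(ho,o)\qquad\text{for all }h\in H,\ t\in[0,\infty)^r .
\]
If $X$ is proper and has cocompact isometry group, then $X$ contains an $r$-dimensional flat.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $G$ be a totally disconnected, locally compact group.
\begin{enumerate}
\item[(i)] Suppose that $G$ acts with compact open vertex stabilizers on a connected graph of bounded degree, one of whose asymptotic cones is a real tree. Then $G$ has flat-rank at most~$1$.
\item[(ii)] Suppose that $G$ acts, factor by factor, on a product of $k$ hyperbolic graphs of bounded degree, and that the vertices of the product have compact open stabilizers. Then $G$ has flat-rank at most~$k$.
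\item[(iii)] Suppose that $G$ acts continuously and properly on a proper $\mathrm{CAT}(0)$ space with cocompact isometry group. Then the flat-rank of $G$ is at most the maximal dimension of a flat in that space.
\item[(iv)] Suppose that $G$ is any closed subgroup of the automorphism group of a locally finite building, and that the latter group has finitely many orbits on chambers. Then the flat-rank of $G$ is at most the maximal rank of a free abelian subgroup of the Weyl group.
\end{enumerate}
\end{corollary}

Part~(i) covers hyperbolic groups, their closed subgroups, and the totally disconnected groups that are lacunary hyperbolic in the sense of~\cite{LB}. The bound in Theorem~\ref{thm:main} is attained for every $k$ by $\mathrm{PSL}_{k+1}(\Q_p)$ acting on its building.

It is natural to ask whether the curvature hypothesis can be removed, so that the flat-rank of every compactly generated group would be bounded by the dimension of its asymptotic cones. For unimodular groups, and hence for topologically simple groups, a coarse condition suffices. It is the existence of a \textbf{Lipschitz bicombing} (Definition~\ref{def:bicombing}), which holds for groups acting continuously, properly and cocompactly on proper injective metric spaces.

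\begin{theorem}\label{thm:unimodular}
Let $G$ be a unimodular, compactly generated, totally disconnected, locally compact group with a Lipschitz bicombing. Then the flat-rank of $G$ is at most $\dim Z$ for every asymptotic cone $Z$ of~$G$.
\end{theorem}

The unconditional statement is false. If either hypothesis of Theorem~\ref{thm:unimodular} is dropped, the dimension gives no bound at all.

\begin{theorem}\label{thm:examples}
For every $n\ge1$ there are compactly generated, totally disconnected, locally compact groups $G_n$ and $G_n'$ of flat-rank at least $n$ such that:
\begin{enumerate}
\item[(i)] $G_n$ is unimodular and all its asymptotic cones have dimension at most~$1$;
\item[(ii)] $G_n'$ has a Lipschitz bicombing and all its asymptotic cones have dimension at most~$2$.
\end{enumerate}
\end{theorem}

These results do not decide the case of non-unimodular groups acting on injective spaces; see Question~\ref{q:helly}.

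\section{Basic concepts}

Throughout, $G$ is a totally disconnected, locally compact group, and actions on metric spaces are by isometries. We write $|v|$ for the $\ell^1$-norm of $v\in\R^r$, and $\lfloor v\rfloor$ for its coordinatewise integer part. The compact open subgroups of $G$ carry the conjugation-invariant metric
\[
\dB(V,W)=\log|V:V\cap W|+\log|W:V\cap W| .
\]

\begin{definition}
A compact open subgroup $U$ is \textbf{minimizing} for $g\in G$ if the index $|gUg^{-1}:gUg^{-1}\cap U|$ is as small as possible; this least index is the \textbf{scale} of~$g$. A subgroup $H$ is \textbf{flat} if some $U$ is minimizing for all its elements. In that case $H_1$ denotes the normalizer of $U$ in~$H$.
\end{definition}

We need the following facts from \cite[Theorems~6.12 and~6.14, Corollary~6.15]{Wil}. The statement about the norm is derived from them in \cite[Section~9]{BMW}.

\begin{theorem}[Willis]\label{thm:willis}
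Let $H$ be flat with minimizing subgroup~$U$. Then $H_1$ is normal in $H$ and $H/H_1$ is free abelian. If $a\colon H\to\Z^r$ is an epimorphism with kernel~$H_1$, then there is a norm $\|\cdot\|$ on $\R^r$ with $\dB(hUh^{-1},U)=\|a(h)\|$ for all $h\in H$.
\end{theorem}

The \textbf{rank} of $H$ is the rank of $H/H_1$, and the \textbf{flat-rank} of $G$ is the supremum of the ranks of its flat subgroups. A flat group of infinite rank has subgroups of every finite rank, so only finite ranks need be considered. All our assertions are trivial for rank~$0$.

Given $H$, $U$ and $a$ as in Theorem~\ref{thm:willis}, we choose $h_1,\dots,h_r\in H$ that map to the standard basis $e_1,\dots,e_r$. For $v\in\Z^r$ we put
\[
h_v=h_1^{v_1}\cdots h_r^{v_r},\qquad U_v=h_vUh_v^{-1}.
\]
Since $H_1$ normalizes $U$,
\begin{equation}\label{eq:Uv}
hU_vh^{-1}=U_{v+a(h)}\quad(h\in H),\qquad \dB(U_v,U_w)=\|v-w\| .
\end{equation}

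\begin{definition}\label{def:tame}
Let $G$ act on $X$, let $o\in X$, and let $U\leqslant G$ be compact and open. The action is \textbf{tame} if the orbit $Uo$ is bounded and there is $\kappa>0$ such that, for all $R\ge0$, the set
\[
B(R)=\{g\in G: d(o,go)\le R\}
\]
meets at most $e^{\kappa(R+1)}$ left cosets of~$U$.
\end{definition}

Tameness does not depend on $o$. Nor does it depend on $U$, because any two compact open subgroups are commensurable.

Fix a non-principal ultrafilter $\omega$ on the positive integers and real numbers $\lambda_n\ge1$. The \textbf{ultralimit} $Z$ of $X$ consists of the sequences $(x_n)$ with $d(o,x_n)=O(\lambda_n)$. The distance is $\lim_\omega d(x_n,y_n)/\lambda_n$, and sequences at distance $0$ are identified. The constant sequence $o$ is again denoted by~$o$. The space $Z$ is complete, and it is CAT(0) if $X$ is. Every sequence $(g_n)$ in $G$ with $d(o,g_no)=O(\lambda_n)$ acts on $Z$ as an isometry. If $\lambda_n\to\infty$, then $Z$ is an \textbf{asymptotic cone} of~$X$. The cones of a compactly generated group are those of a word metric on it.

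Besides the convexity of the displacement function of an isometry, we use two standard inequalities in a CAT(0) space \cite[Section~2]{Sturm}. If $y_s$ is the point at parameter $s\in[0,1]$ on the geodesic from $y_0$ to~$y_1$, then
\begin{equation}\label{eq:cat}
d(x,y_s)^2\le(1-s)\,d(x,y_0)^2+s\,d(x,y_1)^2-s(1-s)\,d(y_0,y_1)^2 .
\end{equation}
For any four points, Reshetnyak's quadruple inequality gives
\begin{equation}\label{eq:quad}
\bigl|d(x',y)^2-d(x,y)^2-d(x',y')^2+d(x,y')^2\bigr|\le 2\,d(x,x')\,d(y,y') .
\end{equation}

\section{Constructing tame actions}

\begin{proposition}\label{prop:tame}
The action of $G$ on $X$ is tame in each of the following cases.
\begin{enumerate}
\item[(i)] $X$ is a connected graph of bounded degree, or a finite $\ell^2$-product of such graphs, and $G$ permutes the vertices with compact open stabilizers.
\item[(ii)] $X$ is a proper geodesic space with cocompact isometry group, and the action is continuous and proper.
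\item[(iii)] $G$ is compactly generated and $X$ is $G$ with a word metric.
\end{enumerate}
The restriction of a tame action to a closed subgroup is tame.
\end{proposition}

\begin{proof}
(i) Let $U$ be the stabilizer of a vertex~$o$. The cosets of $U$ in $B(R)$ correspond to distinct vertices within distance $R$ of~$o$.

(ii) There is $N$ such that every ball of radius $2$ is covered by $N$ unit balls. Since $X$ is geodesic, a ball of integer radius $R$ is covered by $N^R$ unit balls. If $go$ and $g'o$ lie in the same unit ball, then $g'\in gB(2)$. The compact set $B(2)$ meets only finitely many cosets of~$U$. Finally, $Uo$ is compact.

(iii) Let $S$ be the compact symmetric generating set. If $US$ is covered by $k$ left cosets of $U$, then $S^R$ is covered by $k^R$ of them. Compact subsets are bounded in the word metric.

For a closed subgroup $G'$, distinct cosets of $U\cap G'$ in $G'$ lie in distinct cosets of~$U$.
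\end{proof}

Properness alone would not suffice in Theorem~\ref{thm:main}. Every compactly generated $G$ acts with compact open vertex stabilizers on a locally finite hyperbolic graph, namely the combinatorial horoball~\cite{GM} over one of its rough Cayley graphs.

\section{Method of proof}

If $H_1$ is relatively compact, then the orbits of $H$ are quasi-flats; this is the situation in~\cite{BRW}. In general they are not. Let $g$ be a translation of a $3$-regular tree $\mathcal T$, and let $F_2$ be free on $b_1,b_2$. The elements $(g,1,b_1)$ and $(1,g,b_2)$ of $\mathrm{Aut}(\mathcal T)^2\times F_2$ generate a flat subgroup of rank~$2$. Its orbits in the product of three trees are quasi-isometric to a tree. The proof in~\cite{BMW} deals with non-compact $H_1$ through the classification of actions on hyperbolic spaces, which is not available in higher rank.

We look for the orthant away from the orbit, in two steps. First we average the displacement functions of the compact groups~$U_v$. This gives $r$ convex functions that $H$ changes only by additive constants, and tameness makes the resulting characters linearly independent. Then we minimize non-negative combinations of these functions, with a quadratic penalty. The quadruple inequality lets us recover the coefficients from the minimizer.

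Several ingredients have precedents. Caprace and Lytchak~\cite{CL} pass from nested convex sets to convex functions in order to find fixed points at infinity. The penalized minimizer is the resolvent of Jost~\cite{Jost} and Mayer~\cite{Mayer}. Kleiner's barycentric simplices~\cite{Kle} also detect dimension by minimizing weighted sums of convex functions.

\section{Properties of displacement functions}\label{sec:displacement}

In this section $G$ acts tamely on $X$, and $H\leqslant G$ is flat of rank~$r\ge 1$ with minimizing subgroup~$U$. Put $L=\max_i d(o,h_io)$, so that $d(o,h_vo)\le L|v|$.

\subsection{The displacement of a minimizing subgroup grows linearly}

For $v\in\Z^r$ and $x\in X$ define
\[
D(v,x)=\sup_{u\in U_v}d(ux,x) .
\]
This is finite because $U$, and hence each of its conjugates, has bounded orbits.

\begin{lemma}\label{lem:D}
For all $v,w\in\Z^r$, $x,y\in X$ and $h\in H$:
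\begin{enumerate}
\item[(i)] $D(v+a(h),hx)=D(v,x)$ and $|D(v,x)-D(v,y)|\le2\,d(x,y)$;
\item[(ii)] $|D(v,o)-D(w,o)|\le 2L|v-w|$;
\item[(iii)] $\|v\|\le\kappa\bigl(D(v,o)+D(-v,o)+2\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(i) follows from \eqref{eq:Uv} and the triangle inequality. By~(i) we have $D(v,o)=D(w,h_{w-v}o)$, which gives~(ii).

The group $U_v$ lies in $B(D(v,o))$ and meets exactly $|U_v:U_v\cap U|$ left cosets of~$U$. Hence $\log|U_v:U_v\cap U|\le\kappa(D(v,o)+1)$. Conjugation by $h_{-v}$ shows that $|U:U_v\cap U|=|U_{-v}:U_{-v}\cap U|$. Adding the estimates for $v$ and $-v$ proves~(iii).
\end{proof}

\subsection{Averaging yields equivariant convex functions}

Let $Z$ be the ultralimit of $X$ for an arbitrary sequence $\lambda_n\ge1$. Let $\Lambda$ be the group of sequences $g=(g_n)$ in $H$ for which both $d(o,g_no)$ and $|a(g_n)|$ are $O(\lambda_n)$. It acts on $Z$, and
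\[
\alpha(g)=\lim\nolimits_\omega a(g_n)/\lambda_n
\]
defines a homomorphism $\alpha\colon\Lambda\to\R^r$.

\begin{proposition}\label{prop:convex}
Suppose that $Z$ is $\mathrm{CAT}(0)$. Then there are convex, $2$-Lipschitz functions $f_1,\dots,f_r$ on~$Z$, and a basis $\chi_1,\dots,\chi_r$ of the dual space of $\R^r$, such that
\[
f_i(gz)=f_i(z)+\chi_i(\alpha(g))\qquad(g\in\Lambda,\ z\in Z).
\]
\end{proposition}

\begin{proof}
We average over regions that are much larger than~$\lambda_n$. For positive integers $T$ and~$n$ put $t=T\lambda_n$. Write $\Lim$ for the iterated limit along $\omega$, taken first in $n$ and then in~$T$. Note that $t\ge T$.

\emph{Step 1: the characters.} For $w\in\R^r$ put
\[
\delta_t(w)=D(\lfloor tw\rfloor,o)/t,\qquad \delta(w)=\Lim\delta_t(w).
\]
By Lemma~\ref{lem:D}(ii), $|\delta_t(w)-\delta_t(w')|\le2L(|w-w'|+r/t)$, and $\delta_t(0)=D(0,o)/t$. Thus $\delta$ is finite and Lipschitz, $\delta(0)=0$, and $\Lim\sup_K|\delta_t-\delta|=0$ for every compact $K\subset\R^r$. By Lemma~\ref{lem:D}(iii),
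\begin{equation}\label{eq:delta}
\delta(w)+\delta(-w)\ge\|w\|/\kappa .
\end{equation}

Let $\mathcal P$ be the set of smooth, compactly supported functions $\psi\ge0$ on $\R^r$ with integral~$1$. For $\psi\in\mathcal P$ define a linear functional by
\[
\chi_\psi(b)=\int_{\R^r}\delta(w)\,\partial_b\psi(w)\,dw\qquad(b\in\R^r),
\]
where $\partial_b$ is the directional derivative.

Suppose that $\chi_\psi(b)=0$ for all $\psi\in\mathcal P$. Since $\mathcal P$ spans the space of test functions, $\partial_b\delta=0$ as a distribution. The continuous function $\delta$ is then constant on lines parallel to~$b$. Hence $\delta(b)=\delta(-b)=0$, and $b=0$ by~\eqref{eq:delta}. The functionals $\chi_\psi$ therefore span the dual space. It now suffices to construct, for each $\psi\in\mathcal P$, a function with character $\chi_\psi\circ\alpha$.

\emph{Step 2: the functions.} For $z=(x_n)\in Z$ set
\[
f(z)=\Lim\ \frac1{\lambda_n}\sum_{v\in\Z^r}t^{-r}\psi(v/t)\,\bigl(D(v,x_n)-D(v,o)\bigr).
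\]
The weights $t^{-r}\psi(v/t)$ are non-negative. Their sum is bounded and tends to~$1$ as $t\to\infty$. By Lemma~\ref{lem:D}(i), $f$ is well defined and $2$-Lipschitz.

\emph{Step 3: convexity.} Let $z^s=(x_n^s)$ be the point at parameter $s$ on the geodesic from $z^0=(x^0_n)$ to $z^1=(x^1_n)$. Choose $M$ such that $\psi(w)=0$ for $|w|>M$, and fix~$T$. Let $E_n$ be the maximum of
\[
D(v,x_n^s)-(1-s)D(v,x_n^0)-sD(v,x_n^1)
\]
over $v\in\Z^r$ with $|v|\le Mt$, and let it be attained at~$v_n$. Choose $u_n\in U_{v_n}$ with $d(u_nx_n^s,x_n^s)\ge D(v_n,x_n^s)-1/n$.

Since $d(o,u_no)\le D(v_n,o)=O(\lambda_n)$, the sequence $u=(u_n)$ is an isometry of~$Z$. Its displacement function is convex, so
\[
\lim\nolimits_\omega E_n/\lambda_n\le d(uz^s,z^s)-(1-s)\,d(uz^0,z^0)-s\,d(uz^1,z^1)\le0 .
\]
Summing with the weights, and then taking the limit in $T$, we obtain $f(z^s)\le(1-s)f(z^0)+sf(z^1)$.

\emph{Step 4: equivariance.} Let $g=(g_n)\in\Lambda$ and $z=(x_n)\in Z$. Put $b_n=a(g_n)/\lambda_n$, a bounded sequence. We have $D(v,g_nx_n)=D(v-a(g_n),x_n)$ and $a(g_n)/t=b_n/T$. Shifting the index of summation gives
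\[
f(gz)-f(z)=\Lim\sum_{v\in\Z^r}t^{-r}\bigl(\psi(v/t+b_n/T)-\psi(v/t)\bigr)\frac{D(v,x_n)}{\lambda_n}.
\]
In what follows, the implied constants do not depend on $T$, $n$ or~$v$. Only the $O(t^r)$ terms with $|v|=O(t)$ contribute, and for these $\delta_t(v/t)=O(1)$. Taylor's formula and Lemma~\ref{lem:D}(i) give
\begin{align*}
\psi(v/t+b_n/T)-\psi(v/t)&=T^{-1}\bigl(\partial_{b_n}\psi(v/t)+O(1/T)\bigr),\\
D(v,x_n)/\lambda_n&=T\bigl(\delta_t(v/t)+O(1/T)\bigr).
\end{align*}
The sum is therefore
\[
\sum_{v\in\Z^r}t^{-r}\,\partial_{b_n}\psi(v/t)\,\delta_t(v/t)+O(1/T).
\]
This is a Riemann sum of mesh $1/t\le 1/T$. Moreover $\lim_\omega b_n=\alpha(g)$, and $\delta_t$ tends to $\delta$ uniformly on compact sets. Hence $f(gz)-f(z)=\chi_\psi(\alpha(g))$.
\end{proof}

\section{Proof of the Main Result}

The second step of the proof concerns only CAT(0) geometry.

\begin{proposition}\label{prop:resolvent}
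Let a group $\Gamma$ act on a complete $\mathrm{CAT}(0)$ space $Y$ with base point~$o$, and let $\beta\colon\Gamma\to\R^r$ be a homomorphism. Suppose that $f_1,\dots,f_r$ are convex, $2$-Lipschitz functions on $Y$ with $f_i(gy)=f_i(y)+\beta_i(g)$ for all $g$ and~$y$. Then there is a map $p\colon[0,\infty)^r\to Y$ such that, for all $s,t\in[0,\infty)^r$ and $g\in\Gamma$, with $\ell=d(o,go)$:
\begin{enumerate}
\item[(i)] $d(p(s),p(t))\le2|s-t|$;
\item[(ii)] $|\langle s-t,\beta(g)\rangle|\le\ell\,d(p(s),p(t))+\ell^2/2$;
\item[(iii)] $d(gp(t),p(t))\le\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $t\in[0,\infty)^r$ put
\[
\Phi_t(y)=\sum_i t_if_i(y)+\tfrac12 d(o,y)^2 .
\]
This function is continuous and bounded below. By~\eqref{eq:cat}, along every geodesic,
\[
\Phi_t(y_\varepsilon)\le(1-\varepsilon)\Phi_t(y_0)+\varepsilon\Phi_t(y_1)-\tfrac12\varepsilon(1-\varepsilon)\,d(y_0,y_1)^2 .
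\]
The case $\varepsilon=1/2$ shows that minimizing sequences are Cauchy, so $\Phi_t$ has a unique minimizer~$p(t)$. Taking $y_0=p(t)$ and letting $\varepsilon\to0$ gives
\begin{equation}\label{eq:min}
\Phi_t(y)\ge\Phi_t(p(t))+\tfrac12d(p(t),y)^2\qquad(y\in Y).
\end{equation}
Add \eqref{eq:min} for $y=p(s)$ to the same inequality with $s$ and $t$ exchanged. The result is
\[
d(p(s),p(t))^2\le\sum_i(t_i-s_i)\bigl(f_i(p(s))-f_i(p(t))\bigr)\le2|s-t|\,d(p(s),p(t)),
\]
which proves~(i).

Now fix $g$ and put $\theta(y)=\frac12\bigl(d(go,y)^2-d(o,y)^2\bigr)$. By~\eqref{eq:quad}, $\theta$ is $\ell$-Lipschitz. Write $q=p(t)$, $c=\langle t,\beta(g)\rangle$ and $m=d(q,gq)=d(q,g^{-1}q)$. Apply \eqref{eq:min} with $y=g^{-1}q$ and with $y=gq$. Since $d(o,g^{-1}q)=d(go,q)$ and $d(o,q)=d(go,gq)$, we obtain
\[
\theta(q)\ge c+m^2/2,\qquad \theta(gq)\le c-m^2/2 .
\]
Hence $m^2\le\theta(q)-\theta(gq)\le\ell m$, which proves~(iii). Furthermore,
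\[
c\le\theta(q)\le\theta(gq)+\ell m\le c+\ell m-m^2/2\le c+\ell^2/2 .
\]
Thus $\theta(p(t))-\langle t,\beta(g)\rangle$ lies in $[0,\ell^2/2]$ for every~$t$. Comparing the values at $s$ and~$t$, and using again that $\theta$ is $\ell$-Lipschitz, gives~(ii).
\end{proof}

Combining the two steps gives the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be flat of rank~$r$, and use the notation of Section~\ref{sec:displacement} with $\lambda_n\to\infty$. Apply Proposition~\ref{prop:resolvent} to the action of $\Lambda$ on~$Z$, with the functions of Proposition~\ref{prop:convex} and $\beta_i=\chi_i\circ\alpha$. The resulting map $p$ is Lipschitz.

For $v\in\R^r$, the element $g_v=(h_{\lfloor\lambda_nv\rfloor})$ of $\Lambda$ satisfies $\alpha(g_v)=v$ and $d(o,g_vo)\le L|v|$. Let $b_1,\dots,b_r$ be the basis of $\R^r$ dual to $\chi_1,\dots,\chi_r$, and put $C=L\max_i|b_i|$. For $\varepsilon>0$, Proposition~\ref{prop:resolvent}(ii) with $g=g_{\varepsilon b_i}$ gives
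\[
\varepsilon|s_i-t_i|\le C\varepsilon\,d(p(s),p(t))+C^2\varepsilon^2/2 .
\]
Divide by $\varepsilon$ and let $\varepsilon\to0$. It follows that $|s-t|\le rC\,d(p(s),p(t))$, so $p$ is bi-Lipschitz. In particular $p([0,1]^r)$ is a compact subset of $Z$ of dimension~$r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat0}]
Take $\lambda_n=1$ for all~$n$. The ultralimit $Z$ is CAT(0). Constant sequences embed $X$ as a convex subspace of $Z$, and $H$ as a subgroup of $\Lambda$ on which $\alpha=a$. Restrict the functions of Proposition~\ref{prop:convex} to~$X$, and apply Proposition~\ref{prop:resolvent} to the action of $H$ on $X$ with $\beta_i=\chi_i\circ a$.

The map $p$ is Lipschitz and satisfies the required bound on displacements. The vectors $\beta(h_1),\dots,\beta(h_r)$ form a basis of~$\R^r$. So part~(ii) of the proposition, applied to $h_1,\dots,h_r$, gives $|s-t|\le C\bigl(d(p(s),p(t))+1\bigr)$ for some constant~$C$.

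Suppose that $X$ is proper with cocompact isometry group. Choose isometries $\gamma_k$ that move the points $p(k,\dots,k)$ into a fixed compact set. By the Arzel\`a--Ascoli theorem, a subsequence of the maps $t\mapsto\gamma_kp(t+(k,\dots,k))$ converges to a quasi-isometric embedding $\R^r\to X$. By Kleiner's theorem \cite[Theorem~C]{Kle}, a proper CAT(0) space with cocompact isometry group that admits such an embedding contains an $r$-dimensional flat.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
All the actions are tame by Proposition~\ref{prop:tame}. The asymptotic cones of a hyperbolic graph are real trees, and an $\ell^2$-product of $k$ real trees is a CAT(0) space of dimension at most~$k$. So (i) and~(ii) follow from Theorem~\ref{thm:main}. Part~(iii) follows from Theorem~\ref{thm:cat0}. For~(iv), apply~(iii) to the Davis realization of the building. By Caprace and Haglund~\cite{CH}, it contains an $r$-dimensional flat only if the Weyl group contains~$\Z^r$.
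\end{proof}

\section{Unimodular groups with a bicombing}

\begin{definition}\label{def:bicombing}
Let $G$ be compactly generated, with left-invariant word metric~$d$. A \textbf{Lipschitz bicombing} is a map $\sigma\colon G\times G\times[0,1]\to G$ such that $\sigma(x,y,0)=x$, $\sigma(x,y,1)=y$, $\sigma(gx,gy,s)=g\sigma(x,y,s)$ and, for some constant~$K$,
\[
d\bigl(\sigma(x,y,s),\sigma(x',y',s')\bigr)\le K\bigl(d(x,x')+d(y,y')+|s-s'|\,d(x,y)+1\bigr).
\]
No continuity is required.
\end{definition}

This is a variant of the semihyperbolicity of Alonso and Bridson~\cite{AB}, and it does not depend on the compact generating set. It holds whenever $G$ acts continuously, properly and cocompactly on a proper space with an equivariant conical geodesic bicombing. Indeed, choose $\sigma(1,g,\cdot)$ so that its image under the orbit map stays close to the distinguished geodesic from $o$ to~$go$, and extend equivariantly. Injective metric spaces have such bicombings~\cite{Lang}.

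As in~\cite{BRW}, we compare $G$ with its space of compact open subgroups. Here the comparison map need not be a quasi-isometric embedding, so we construct an approximate section of it over a cube.

Let $G$ and $Z$ be as in Theorem~\ref{thm:unimodular}, and let $H$ be flat of rank $r\ge1$ with minimizing subgroup~$U$. The bicombing induces a continuous map $\sigma\colon Z\times Z\times[0,1]\to Z$. It commutes with the action of all sequences in $G$ of length $O(\lambda_n)$.

The function $g\mapsto\dB(gUg^{-1},U)$ is subadditive and bounded on compact sets. Hence
\[
\varrho(x,y)=\lim\nolimits_\omega\dB(x_nUx_n^{-1},y_nUy_n^{-1})/\lambda_n
\]
is a pseudo-metric on $Z$, bounded by a multiple of~$d$. For $v\in\R^r$ put $z_v=(h_{\lfloor\lambda_nv\rfloor})\in Z$. By~\eqref{eq:Uv}, $\varrho(z_v,z_w)=\|v-w\|$.

\begin{lemma}\label{lem:hull}
Let $v^0,\dots,v^k\in\R^r$, and let $y$ belong to the smallest subset of $Z$ that contains $z_{v^0},\dots,z_{v^k}$ and is closed under~$\sigma$. Then
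\[
\varrho(y,z_{v^0})\le2\sum_{i=1}^k\|v^i-v^0\| .
\]
\end{lemma}

\begin{proof}
Put $W_n=U_{\lfloor\lambda_nv^0\rfloor}$ and $V_n=\bigcap_{i=0}^kU_{\lfloor\lambda_nv^i\rfloor}$. By~\eqref{eq:Uv},
\[
\log|W_n:V_n|\le\lambda_n\sum_{i=1}^k\|v^i-v^0\|+O(1).
\]
The group $\prod_nV_n$ acts on $Z$. It fixes each $z_{v^i}$, because $U$ is bounded in the word metric. Its fixed set is closed under~$\sigma$, so it also fixes $y=(y_n)$. Therefore the numbers $R_n=\max_{u\in V_n}d(uy_n,y_n)$ satisfy $\lim_\omega R_n/\lambda_n=0$.

Put $W_n'=y_nUy_n^{-1}$. The group $y_n^{-1}V_ny_n$ lies in the ball of radius $R_n$ about the identity. By Proposition~\ref{prop:tame}(iii),
\[
\log|V_n:V_n\cap W_n'|\le\kappa(R_n+1).
\]
Since $G$ is unimodular, the conjugate groups $W_n$ and $W_n'$ have the same Haar measure. Consequently
\[
\dB(W_n,W_n')=2\log|W_n:W_n\cap W_n'|\le2\log|W_n:V_n|+2\kappa(R_n+1).
\]
Divide by $\lambda_n$ and pass to the limit.
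\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unimodular}]
Choose $c>0$ with $|v|\le c\|v\|$ for all $v\in\R^r$. For $1\le i\le r$ and $y\in Z$ put
\[
\Theta_i(y)=\inf_{w\in\R^r}\bigl(w_i+c\,\varrho(y,z_w)\bigr).
\]
Then $\Theta_i(z_v)=v_i$, and $\Theta_i$ is finite and $c$-Lipschitz for~$\varrho$. In particular it is continuous on~$Z$.

Triangulate $Q=[-1,1]^r$ by simplices of $\|\cdot\|$-diameter at most $\varepsilon=1/(2c(2r+1))$, and order the vertices. Define a continuous map $\Psi\colon Q\to Z$ by induction over the skeleta. At a vertex, $\Psi(v)=z_v$. If $v^0$ is the least vertex of a simplex and $w$ lies in the opposite face, put
\[
\Psi((1-s)v^0+sw)=\sigma(z_{v^0},\Psi(w),s).
\]
These definitions agree on common faces. By Lemma~\ref{lem:hull}, $\varrho(\Psi(v),z_v)\le(2r+1)\varepsilon$ for all $v\in Q$. Hence $|\Theta_i(\Psi(v))-v_i|\le1/2$.

So $\Psi$ maps the $i$th pair of opposite faces of $Q$ into the disjoint closed subsets $\{\Theta_i\ge1/2\}$ and $\{\Theta_i\le-1/2\}$ of the compact set~$\Psi(Q)$. Suppose that $\Psi(Q)$ had dimension less than~$r$. These $r$ pairs could then be separated by closed sets with empty common intersection \cite[Theorem~1.7.9]{Eng}. The preimages of those sets would separate the opposite faces of $Q$ and have empty intersection, which is impossible \cite[Theorem~1.8.1]{Eng}. Therefore $\dim Z\ge r$.
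\end{proof}

\section{Examples of groups of large flat-rank and small dimension}

Let $\Gamma$ be a discrete group with a finite symmetric generating set~$A$. Let $\rho_1,\dots,\rho_m\colon\Gamma\to\Z$ be homomorphisms, each with maximum value $1$ on~$A$. Form
\[
G=\Q_p^m\rtimes\Gamma,
\]
where $\gamma\in\Gamma$ multiplies the $i$th coordinate by $p^{-\rho_i(\gamma)}$. Put $U=\Z_p^m$, and write $\pi\colon G\to\Gamma$ for the projection. The dimension estimate below follows a pattern familiar from Cornulier's work on asymptotic cones~\cite{Cor}.

\begin{proposition}\label{prop:semidirect}
The group $G$ is generated by the compact set $S=U\cup A$. The subgroup $\Gamma$ is flat, and its rank is that of the image of $(\rho_1,\dots,\rho_m)$. Each asymptotic cone of $G$ has dimension at most that of the corresponding cone of~$\Gamma$.
\end{proposition}

\begin{proof}
For $q\in\Q_p^m$ let $\nu(q)$ be the least integer $k\ge0$ with $p^kq\in U$. Word lengths with respect to $S$ and $A$ satisfy
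\begin{equation}\label{eq:length}
\max\{\nu(q),|\gamma|_A\}\le|q\gamma|_S\le|\gamma|_A+m(2\nu(q)+1).
\end{equation}
The first inequality holds because conjugation by an element of $A$ changes $\nu$ by at most~$1$. For the second, write the $i$th component of $q$ as $b^{\nu(q)}ub^{-\nu(q)}$, with $u\in U$ and with $b\in A$ such that $\rho_i(b)=1$. In particular, $S$ generates~$G$.

For $\gamma\in\Gamma$ we have
\[
\log_p|\gamma U\gamma^{-1}:\gamma U\gamma^{-1}\cap U|=\sum_i\max\{\rho_i(\gamma),0\}.
\]
By M\"oller's formula \cite[Theorem~7.7]{Mol}, the scale of $\gamma$ is $\lim_k|\gamma^kU\gamma^{-k}:\gamma^kU\gamma^{-k}\cap U|^{1/k}$. Hence $U$ is minimizing for~$\gamma$. Thus $\Gamma$ is flat, with $\Gamma_1=\bigcap_i\ker\rho_i$.

The projection $\pi$ induces a Lipschitz map between corresponding cones. Consider its fibre over a point~$(\gamma_n)$. After right multiplication by elements of $\Gamma$ of negligible length, each point of the fibre has the form $(\gamma_nq_n)$ with $q_n\in\Q_p^m$. By~\eqref{eq:length}, the distance between two such points is comparable to $\lim_\omega\nu(q_n-q_n')/\lambda_n$. This is an ultrametric, so compact subsets of the fibre are zero-dimensional. A continuous map of compact metric spaces with zero-dimensional fibres cannot lower dimension \cite[Theorem~1.12.4]{Eng}. The last claim follows.
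\end{proof}

The next two examples prove Theorem~\ref{thm:examples}. In both, $F_n$ is free on $b_1,\dots,b_n$, and $A$ consists of the named generators and their inverses.

\begin{example}[the group $G_n$]
Take $\Gamma=F_n$ and $m=n+1$. For $i\le n$ let $\rho_i$ be the exponent sum of~$b_i$, and put $\rho_{n+1}=-(\rho_1+\dots+\rho_n)$. The $\rho_i$ sum to zero, so $G$ is unimodular. The cones of $\Gamma$ are real trees. By Proposition~\ref{prop:semidirect}, $G$ has flat-rank at least $n$ and its cones have dimension at most~$1$.
\end{example}

\begin{example}[the group $G_n'$]
Take $\Gamma=F_n\times\langle\tau\rangle$, with $\tau$ of infinite order, and $m=n$. Let $\rho_i$ be the sum of the exponent sums of $b_i$ and~$\tau$. Each cone of $\Gamma$ is the product of a real tree and a line. So $G$ has flat-rank at least $n$ and its cones have dimension at most~$2$.

To construct a bicombing we use the known device of travelling along a contracting element before moving in any other direction; compare~\cite{CT}. For $\gamma=w\tau^k$ with $w\in F_n$, put $c(\gamma,s)=w_s\tau^{\lfloor sk\rfloor}$, where $w_s$ is the initial segment of the reduced word $w$ of length $\lfloor s|w|_A\rfloor$. The translates of these paths form a Lipschitz bicombing of~$\Gamma$, and $|c(\gamma,s)|_A\le|\gamma|_A$.

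Given $x,y\in G$, write $x^{-1}y=q\gamma$ and put $N=2d(x,y)$. Define
\[
\sigma(x,y,s)=
\begin{cases}
x\,\tau^{\lfloor3sN\rfloor}&0\le s\le1/3,\\
x\,\tau^Nc(\gamma,3s-1)&1/3<s<2/3,\\
y\,\tau^{\lfloor3(1-s)N\rfloor}&2/3\le s\le1 .
\end{cases}
\]
This map is equivariant and has the correct endpoints. The element $(x\tau^N\gamma)^{-1}y\tau^N$ lies in $\Q_p^n$ and has coordinates $p^{N+\rho_i(\gamma)}q_i$. Since $N\ge\nu(q)+|\gamma|_A$ by~\eqref{eq:length}, it belongs to~$U$. The three pieces therefore join up to within distance~$1$, which gives the required estimate in~$s$.

For the estimate in the endpoints, it suffices to bound $d(\sigma(x,y,s),\sigma(x',y',s))$ uniformly when $d(x,x')\le1$ and $d(y,y')\le1$. The general case follows by moving the endpoints one step at a time. Let $N'$ and $\gamma'$ be the data for $(x',y')$, so that $|N-N'|\le4$. On the first and last thirds the bound follows from $\tau^{-j}S\tau^j\subseteq S$ for $j\ge0$.

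On the middle third write the two points as $x\eta$ and $x'\eta'$, with $\eta,\eta'\in\Gamma$. Write $x^{-1}x'=ub$ with $u\in U$ and $b\in A\cup\{1\}$. Then
\[
(x\eta)^{-1}x'\eta'=(\eta^{-1}u\eta)\cdot\tau^{N'-N}\cdot c(\gamma,3s-1)^{-1}\,b\,c(\gamma',3s-1).
\]
The first factor lies in~$U$, because $\rho_i(\eta)\ge N-|\gamma|_A\ge0$ for all~$i$. The second has length at most~$4$. The remaining product compares the combing paths of $\Gamma$ from $\pi(x)$ to $\pi(y)$ and from $\pi(x')$ to $\pi(y')$, so it has bounded length. Hence $\sigma$ is a Lipschitz bicombing.
\end{example}

The paths in the last example are far from geodesic, so it does not answer the following question. Theorems~\ref{thm:cat0} and~\ref{thm:unimodular} give a positive answer when the space is CAT(0) or the group is unimodular.

\begin{question}\label{q:helly}
Let $G$ act continuously, properly and cocompactly on a proper metric space $X$ with an equivariant conical geodesic bicombing, for instance an injective space. Is the flat-rank of $G$ at most the supremum of the dimensions of the asymptotic cones of~$X$?
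\end{question}

\end{document}
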